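\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rd}{{\rm d}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bP}{\bar{\mathcal{P}}}
\newcommand{\bM}{\bar{\mathcal{M}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}

\title{Reduction of finite-volume one-loop tensor integrals\\ to a minimal basis in an arbitrary frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop tensor integrals for finite volume corrections are reduced to a minimal basis in an arbitrary frame. For each winding vector, an integral of any rank and with any number of propagators is a linear combination of the scalar one- to four-point functions and their first derivatives with respect to the box size. The reduction holds everywhere below threshold, including the points where Gram determinants vanish. We determine the exact number of master integrals in every frame, and write the three- and four-point masters as one-fold integrals of elementary functions. We also treat the reduction with coefficients that do not depend on the winding vector. For loops whose lines do not all carry the same external three-momentum, we prove that the harmonic numerators allowed by the little group obey no further relation, so that no finite basis of this second kind exists in a moving frame.
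\end{abstract}

\section{Introduction}
\label{sec:intro}

Lattice QCD works in a box of finite size $L$, and its results must be corrected for this before they are compared with experiment. For stable hadrons the finite volume corrections (FVC) come from virtual particles that wind around the box~\cite{Luscher86}. They can be computed in chiral perturbation theory with the infinite-volume Lagrangian~\cite{GL}. Form factors, current correlators and scattering amplitudes require such calculations at non-zero external three-momenta, and derivative couplings lead to integrals of high tensor rank.

In infinite volume, one-loop calculations rest on two results. The Passarino-Veltman (PV) reduction expresses every tensor integral through scalar integrals with at most four propagators~\cite{PV,vNV,DD}, and these scalar integrals are known~\cite{tHV}. At finite volume, Bijnens, Bostr\"om and L\"ahde used PV relations for low ranks in the rest frame~\cite{BBL}. Liang and Yao~\cite{LY} then decomposed the general $N$-point integral with the help of the winding vector $\bn\in\mathbb{Z}^3$, and wrote each tensor coefficient as an $(N-1)$-fold integral of a Bessel function. They also gave a PV reduction, with three limitations that they pointed out. All external three-momenta must vanish, the Gram matrix must be invertible, and the basis contains the infinite tower $\tT_{0},\tT_{00},\tT_{0000},\dots$. For $N\geq3$ the first two conditions are incompatible. More recently, Hermsen et al.~\cite{H1,H2} reduced the tadpoles, bubbles and triangles of the nucleon axial current in moving frames to a set of in-box functions labelled by three indices. A PV scheme at finite temperature and density is given in Ref.~\cite{Chang}. To our knowledge, no finite-volume scheme so far has a basis whose size is independent of the rank, or a proof that its basis is independent.

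Loop integrals with an exponential factor have also been studied for other purposes~\cite{Feng,Brunello,KKL}. Feng~\cite{Feng} derived their one-loop differential equations for non-zero Gram determinant, in order to generate the infinite-volume reduction coefficients. Our recurrence~\eqref{eq:three} is a close relative of those equations. Brunello et al.~\cite{Brunello} showed that dimensionally regularized Fourier integrals can be reduced to finitely many masters by intersection theory, and found two masters for the tadpole. A finite basis at fixed $\bn$ and generic kinematics is therefore to be expected. Lattice applications need an explicit one in four dimensions that survives at degenerate kinematics, which are common on a lattice.

In this work we obtain four results.
\begin{enumerate}
\item At fixed $\bn$, every one-loop tensor integral reduces to $\widehat A_0$, $\widehat B_0$, $\widehat C_0$, $\widehat D_0$ and their first $L$-derivatives, Eq.~\eqref{eq:main}. There is no condition on the frame, the rank, $N$ or the Gram determinants.
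\item The number of independent masters is found exactly in every frame, Eq.~\eqref{eq:count}.
\item The masters $\widehat C_0$ and $\widehat D_0$ are one-fold integrals of elementary functions, Eq.~\eqref{eq:onefold}. No multiple integration is then needed for any $N$.
\item For coefficients independent of $\bn$, as in Refs.~\cite{LY,H1}, we find an exact basis of all moving loops in a periodic box, Eqs.~\eqref{eq:Z} and~\eqref{eq:indep}. It is infinite, so finiteness can only be achieved by reducing before the sum over $\bn$.
\end{enumerate}
For example, Ref.~\cite{LY} describes the four-point integrals up to rank five by 166 coefficients, each a three-fold integral. Here all ranks together need at most 8 Bessel-function terms and 22 one-fold integrals per winding vector.

The paper is organized as follows. Section~\ref{sec:dec} fixes the notation and derives two basic identities. The reduction is carried out in Section~\ref{sec:red}, and the masters are evaluated in Section~\ref{sec:eval}. Section~\ref{sec:sum} deals with the summed integrals and corrects a rest-frame identity of Ref.~\cite{LY}. An example is given in Section~\ref{sec:ex} and a summary in Section~\ref{sec:out}. The independence proofs are in Appendices~\ref{app:cut}--\ref{app:lattice}.

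\section{Decomposition of one-loop tensor integrals}
\label{sec:dec}

\subsection{Definition of the loop integrals}

Let $D_j=(k+p_j)^2-m_j^2+i0^+$ for $j=1,\dots,N$. Some of the $D_j$ may coincide, so raised powers of propagators are included. For $\bn\neq0$ we set $l^\mu=(0,L\bn)$ and $\ell=L|\bn|$, so that $l^2=-\ell^2$. A subset $S\subseteq\{1,\dots,N\}$ is called a sector, and $N_S$ is its number of elements. For a polynomial numerator $R(k)$, Poisson summation gives the FVC as
\begin{align}\label{eq:def}
\tT^S[R]=\sum_{\bn\neq0}\hT^S[R]\ ,\qquad
\hT^S[R]=\frac1i\int\frac{\rd^4k}{(2\pi)^4}\,\frac{e^{-il\cdot k}\,R(k)}{\prod_{j\in S}D_j}\ .
\end{align}
These Fourier transforms are finite for $\bn\ne0$, and they vanish if $S$ is empty. The scalar integral $\hT_0^S=\hT^S[1]$ is called $\widehat A_0,\dots,\widehat D_0$ for $N_S=1,\dots,4$.

The Feynman parameters of $S$ lie in the simplex $\Delta_S=\{x_j\geq0,\ \sum_jx_j=1\}$, with measure $\rd x=\delta(1-\sum_j x_j)\prod_j\rd x_j$. On the hyperplane $\sum_jx_j=1$ we define
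\begin{align}\label{eq:PM}
\cP=\sum_jx_jp_j\ ,\qquad
\cM^2=\sum_jx_j(m_j^2-p_j^2)+\cP^2=\sum_{a,b}A_{ab}x_ax_b\ ,
\end{align}
where $A_{ab}=\frac12[m_a^2+m_b^2-(p_a-p_b)^2]$. The momenta and masses are real, and we assume that
\begin{align}\label{eq:domain}
\cM^2(x)>0\quad\text{on }\Delta_{\{1,\dots,N\}}\ .
\end{align}
This is what we mean by ``below threshold''. It is the region in which the Bessel series of Ref.~\cite{LY} converges exponentially.

For an integer $s$ and a polynomial $f(x)$, let
\begin{align}
I_s^S[f]&=\frac{(-1)^{N_S}}{16\pi^2}\Big(-\frac12\Big)^s\int_{\Delta_S}\rd x\,f\,e^{il\cdot\cP}\,\cK_{N_S-2-s}(\cM^2)\ ,\label{eq:I}\\
\cK_z(u)&=\int_0^\infty\rd\lambda\,\lambda^{z-1}e^{-\lambda u-\ell^2/4\lambda}
=2\Big(\frac{\ell^2}{4u}\Big)^{z/2}K_z(\ell\sqrt u)\ .\label{eq:K}
\end{align}
We drop the label $S$ when it is clear, write $I_s=I_s[1]$, and use $I_s^{(j)}[f]$ for the integral in the sector $S\setminus\{j\}$ with $f$ restricted to $x_j=0$. One has $I_0=\hT_0$, and $I_s$ is the coefficient $\hT_{0\cdots0}$ of Ref.~\cite{LY} with $2s$ zeros.

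The decomposition and the coefficient formula of Ref.~\cite{LY} can be summarized as
\begin{align}\label{eq:LY}
\hT^S[R]=\sum_{s\geq0}\frac1{s!}\,I_s\Big[\big(\mathcal{D}^sR\big)(-\cP)\Big]\ ,\qquad
\mathcal{D}=\tfrac12\,\partial_k\cdot\partial_k-i\,l\cdot\partial_k\ .
\end{align}
Indeed, $\hT^S[R]=R(i\partial_l)I_0$, and $I_0$ depends on $l$ through $\exp(il\cdot\cP+l^2/4\lambda)$. The shift $l\to l+ia$, which generates the numerator $e^{a\cdot k}$, multiplies this by $\exp[-a\cdot\cP-(\frac12a^2-il\cdot a)/2\lambda]$. Each factor $-1/2\lambda$ raises $s$ by one.

\subsection{Two basic identities}

Call $u=(u_j)_{j\in S}$ a tangent vector if $\sum_ju_j=0$, and put $w(u)=\sum_ju_jp_j$. The four-vectors $w(u)$ fill the space $V_S$ spanned by the differences $p_a-p_b$.

For a tangent vector field $u(x)$, the divergence theorem reads
\begin{align}\label{eq:div}
\int_{\Delta_S}\rd x\,{\rm div}(uF)=-\sum_{j\in S}\int_{\Delta_{S\setminus\{j\}}}\rd x\,u_jF\ .
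\end{align}
Take $u$ polynomial and $F=e^{il\cdot\cP}\cK_{N_S-3-s}(\cM^2)$. With $\cK_z'=-\cK_{z+1}$ this gives
\begin{align}\label{eq:id1}
I_s[\partial_u\cM^2]=-2I_{s+1}\big[{\rm div}\,u+i\,l\cdot w(u)\big]-\sum_{j\in S}I_s^{(j)}[u_j]\ .
\end{align}
An integration by parts in Eq.~\eqref{eq:K} gives $u\cK_{z+1}(u)=z\cK_z(u)+\frac14\ell^2\cK_{z-1}(u)$, and hence
\begin{align}\label{eq:id2}
I_s[\cM^2f]=2(s+3-N_S)\,I_{s+1}[f]-l^2I_{s+2}[f]\ .
\end{align}
Both identities hold for every space-like $l$. Their counterparts at $l=0$ are the dimension-shift relations of Refs.~\cite{Davydychev,BDK,Tarasov}.

\section{Reduction of tensor integrals}
\label{sec:red}

In this section we prove the following statement. \emph{For any $N$, any numerator $R$, any $\bn\neq0$ and any momenta and masses obeying Eq.~\eqref{eq:domain},}
\begin{align}\label{eq:main}
\hT^{\{1,\dots,N\}}[R]=\sum_{1\leq N_S\leq4}\Big(\alpha_S+\alpha_S'\,L\frac{\partial}{\partial L}\Big)\hT_0^S\ .
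\end{align}
\emph{The coefficients are Laurent polynomials in $L$, obtained from the kinematic data by finitely many rational operations.} The derivative is taken at fixed momenta, before they are set to their quantized values.

We write $X\simeq Y$ if $X-Y$ is an explicit combination of integrals~\eqref{eq:I} in proper subsectors. Sections~\ref{sec:reg} and~\ref{sec:sing} show that, for $N_S\leq4$, every $I_s[f]$ with $s\in\mathbb{Z}$ is $\simeq$ a combination of $I_0$ and $L\partial_LI_0$. Induction on $N_S$ and Eq.~\eqref{eq:LY} then give Eq.~\eqref{eq:main} for $N\leq4$. Section~\ref{sec:five} removes the larger sectors.

\subsection{Non-vanishing Gram determinant}
\label{sec:reg}

Label the elements of $S$ by $1,\dots,N_S$, and let $Z_{ab}=2(p_a-p_1)\cdot(p_b-p_1)$ for $a,b\geq2$. We call $S$ regular if $\det Z\neq0$. Tadpoles count as regular. In a regular sector every four-vector splits into a part $\parallel$ in $V_S$ and a part $\perp$ orthogonal to it. The function $\cM^2$ has a unique stationary point $\bar x$ on the hyperplane, and
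\begin{align}\label{eq:stat}
\cM^2=\bM^2+(\cP-\bP)^2\ ,\qquad
\bar x_a=\sum_{b\geq2}Z^{-1}_{ab}\big[(p_b-p_1)^2-m_b^2+m_1^2\big]\quad(a\geq2)\ ,
\end{align}
with $\bP=\cP(\bar x)$ and $\bM^2=\cM^2(\bar x)$. Define tangent vectors $v^a$ ($a\in S$) and $b$ by
\begin{align}\label{eq:vb}
2\,w(v^a)\cdot w(u)=u_a\quad\text{for all tangent }u\ ,\qquad w(b)=l_\parallel\ .
\end{align}
Thus $v^a_j=Z^{-1}_{aj}$ for $a,j\geq2$. It also follows that $b_a=2\,l\cdot w(v^a)$ and $\partial_{v^a}\cM^2=x_a-\bar x_a$.

Setting $u=fv^a$ in Eq.~\eqref{eq:id1} gives
\begin{align}\label{eq:lower}
I_s[x_af]=\bar x_aI_s[f]-ib_aI_{s+1}[f]-2I_{s+1}[\partial_{v^a}f]-\sum_jv^a_jI_s^{(j)}[f]\ .
\end{align}
This lowers the degree of the polynomial, so only the tower $I_s$ remains. To close the tower, take $u=b$ and $u=x-\bar x$ in Eq.~\eqref{eq:id1}:
\begin{align}
I_s[l\cdot(\cP-\bP)]&=-i\,l_\parallel^2I_{s+1}-\frac12\sum_jb_jI_s^{(j)}\ ,\label{eq:aux1}\\
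I_s[\cM^2-\bM^2]&=-(N_S-1)I_{s+1}-iI_{s+1}[l\cdot(\cP-\bP)]+\frac12\sum_j\bar x_jI_s^{(j)}\ .\label{eq:aux2}
\end{align}
Insert Eq.~\eqref{eq:id2} on the left of Eq.~\eqref{eq:aux2}, and Eq.~\eqref{eq:aux1} on its right. The result is
\begin{align}\label{eq:three}
l_\perp^2I_{s+2}-(2s+5-N_S)\,I_{s+1}+\bM^2I_s=-\frac12\sum_j\Big(\bar x_jI_s^{(j)}+ib_jI_{s+1}^{(j)}\Big)\ .
\end{align}
Moreover, Eq.~\eqref{eq:I} gives $L\partial_LI_0=iI_0[l\cdot\cP]-l^2I_1$. With Eq.~\eqref{eq:aux1} this becomes
\begin{align}\label{eq:dL}
l_\perp^2I_1=\big(i\,l\cdot\bP-L\partial_L\big)I_0-\frac i2\sum_jb_jI_0^{(j)}\ .
\end{align}

For $N_S\leq4$ these two relations reduce the whole tower.
\begin{itemize}
\item Let $s\geq1$. If $l_\perp^2\neq0$, Eq.~\eqref{eq:dL} gives $I_1$, and Eq.~\eqref{eq:three} gives $I_2,I_3,\dots$. If $l_\perp^2=0$, Eq.~\eqref{eq:three} is solved for its middle term, whose coefficient does not vanish for $s\geq0$. Then $I_0$ alone suffices.
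\item Let $s\leq-1$. If $\bM^2\neq0$, Eq.~\eqref{eq:three} is solved for $I_s$. If $\bM^2=0$, then $N_S\geq2$ by Eq.~\eqref{eq:domain}. In this case Eq.~\eqref{eq:three} gives $(2s+3-N_S)I_s\simeq l_\perp^2I_{s+1}$, and the factor on the left is negative.
\end{itemize}

\subsection{Vanishing Gram determinant}
\label{sec:sing}

If $\det Z=0$, there is a tangent vector $v\neq0$ with $w(v)$ orthogonal to $V_S$. We call it a null direction. Then $\gamma=\partial_v\cM^2$ does not depend on $x$. With $\beta=l\cdot w(v)$ and $u=fv$, Eq.~\eqref{eq:id1} reads
\begin{align}\label{eq:null}
\gamma I_s[f]+2i\beta I_{s+1}[f]+2I_{s+1}[\partial_vf]=-\sum_jv_jI_s^{(j)}[f]\ .
\end{align}
There are three cases.

(a) Some null direction has $\gamma=\beta=0$. Every polynomial is of the form $\partial_vf$, so all integrals of the sector are $\simeq0$.

(b) For some null direction exactly one of $\gamma$ and $\beta$ is non-zero. Then Eq.~\eqref{eq:null} expresses an integral of $f$ through one of $\partial_vf$. Induction on the degree again shows that all integrals are $\simeq0$.

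(c) Every null direction has $\gamma\beta\neq0$. Since $\beta$ is linear in $v$, the null direction is unique up to a factor. By completing squares we find affine coordinates $(t,y_1,\dots,y_{N_S-2})$ with
\begin{align}
\cM^2=\gamma t+\sum_a\epsilon_ay_a^2\ ,\qquad\epsilon_a\neq0\ .
\end{align}
Equation~\eqref{eq:id2}, solved for $I_s[tf]$, lowers the degree in $t$ until only polynomials in $y$ remain. Equation~\eqref{eq:id1} with $u=f\,\partial/\partial y_a$ has $2\epsilon_aI_s[y_af]$ on its left, and lowers the degree in $y$. Finally, Eq.~\eqref{eq:null} gives $\gamma I_s\simeq-2i\beta I_{s+1}$, which leaves only $I_0$. An example of this case is a bubble with unequal masses, a light-like external momentum $p$, and $l\cdot p\neq0$.

\subsection{More than four propagators}
\label{sec:five}

For $N\geq5$ we first reduce the scalar integral, keeping $l$ an arbitrary space-like vector. Assign to $I_s[f]$ the weight $s+\deg f$. The scalar integral has weight zero.

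Suppose that a sector with $N_S\geq5$ has a tangent vector $v\neq0$ with $w(v)=0$. This is always so for $N_S\geq6$. Then $\beta=0$ for every $l$, and case (a) or (b) removes the sector. All terms of Eq.~\eqref{eq:null} that are left at $\beta=0$ have weight at most $s+\deg f$, and in case (a) we can choose $\deg f=\deg\partial_vf+1$. So the weight does not increase.

Otherwise $N_S=5$ and $V_S$ is the whole of Minkowski space. The sector is then regular and $l_\perp=0$. Equation~\eqref{eq:lower} does not increase the weight either, so it leaves only $I_s$ with $s\leq0$. The recurrence~\eqref{eq:three} becomes
\begin{align}
\bM^2I_s\simeq2s\,I_{s+1}\ .
\end{align}
If $\bM^2\neq0$, the values $s=0,-1,\dots$ give $I_0\simeq0$, $I_{-1}\simeq0$, and so on. If $\bM^2=0$, the values $s=-1,-2,\dots$ give the same conclusion.

The scalar integral is thus a combination of integrals with $N_S\leq4$, and the coefficients are polynomials in $l$. We now apply $R(i\partial_l)$ to this identity and use
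\begin{align}
i\frac{\partial}{\partial l_\mu}I_s[f]=-I_s[\cP^\mu f]-i\,l^\mu I_{s+1}[f]\ .
\end{align}
No new sector appears, which completes the proof of Eq.~\eqref{eq:main}.

\subsection{Number of master integrals}
\label{sec:count}

To discuss independence we must specify the allowed coefficients. We fix $L$, $\bn$ and the frame, by which we mean all three-momenta $\bp_j$. The coefficients are taken in the field $\mathbb{F}$ of complex rational functions of the energies $p_j^0$ and the squared masses $m_j^2$. Their dependence on $L$, $\bn$ and the $\bp_j$ is therefore unrestricted.

Call a sector admissible if $1\leq N_S\leq4$ and $\det Z\neq0$ in $\mathbb{F}$. \emph{The integrals $\hT_0^S$ of all admissible sectors, together with $L\partial_L\hT_0^S$ for those with $l_\perp\neq0$, form a basis over $\mathbb{F}$ of the tensor integrals of all ranks.} Their number is
\begin{align}\label{eq:count}
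\sum_{S\ \rm admissible}\chi_S\ ,\qquad
\chi_S=\begin{cases}2\ ,&l\notin V_S\ \text{for generic energies}\ ,\\ 1\ ,&\text{otherwise}\ .\end{cases}
\end{align}
The proof is given in Appendix~\ref{app:count}. In a generic frame the number is $2\sum_{r=1}^4\binom Nr$, which equals $2$, $6$, $14$, $30$ for $N=1,2,3,4$. In the rest frame it is $N(N+1)$.

\section{Evaluation of the master integrals}
\label{sec:eval}

By Eq.~\eqref{eq:I}, $\widehat A_0$ is a Bessel function and $\widehat B_0$ is a one-fold integral. For $\widehat C_0$ and $\widehat D_0$ we keep the component of the loop momentum along $\bn$ and integrate over the other three. A similar step is familiar at finite temperature~\cite{RK}. It is effective because three-dimensional one-loop integrals are elementary~\cite{Nickel}. We derive the formulae with their branches in the whole region~\eqref{eq:domain}.

Put $\xi_j=\bn\cdot\bp_j/|\bn|$ and
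\begin{align}
c_{ab}(q)=A_{ab}+(q+\xi_a)(q+\xi_b)\ ,\qquad
Q=\sum_{a,b}c_{ab}x_ax_b=\cM^2+\Big(q+\sum_jx_j\xi_j\Big)^2\ .
\end{align}
Insert $e^{-\ell^2/4\lambda}=\sqrt{\lambda/\pi}\int\rd q\,e^{-\lambda q^2+iq\ell}$ in Eq.~\eqref{eq:K}, integrate over $\lambda$, and shift $q$ by $\sum_jx_j\xi_j$. The shift cancels the phase $e^{il\cdot\cP}$. For $N_S\geq3$ all integrals converge absolutely, and
\begin{align}\label{eq:qrep}
\hT_0^S=\frac{(-1)^{N_S}\,\Gamma(N_S-\frac32)}{16\pi^{5/2}}\int_{-\infty}^\infty\rd q\,e^{iq\ell}\int_{\Delta_S}\rd x\,Q^{3/2-N_S}\ .
\end{align}

For three propagators we define
\begin{align}
&\omega_a=\sqrt{m_a^2+(q+\xi_a)^2}\ ,\qquad \eta_{ab}=\frac{c_{ab}}{\omega_a\omega_b}\ ,\notag\\
&\sigma=\sqrt2\prod_{a<b}\sqrt{1+\eta_{ab}}\ ,\qquad z=\frac{1+\eta_{12}+\eta_{13}+\eta_{23}}{\sigma}\ .
\end{align}
The inner integral in Eq.~\eqref{eq:qrep} is then
\begin{align}\label{eq:W}
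W(q)=\int_{\Delta_S}\rd x\,Q^{-3/2}=\frac{2\,\phi(z)}{\omega_1\omega_2\omega_3\,\sigma}\ ,\qquad
\phi(z)=\frac{\arccos z}{\sqrt{1-z^2}}\ ,
\end{align}
where $\phi$ is holomorphic on $\mathbb{C}\setminus(-\infty,-1]$.

To prove this, suppose first that $c$ is positive definite, so that it is the Gram matrix of three vectors in $\mathbb{R}^3$. Then $W\sqrt{\det c}$ is the solid angle $\Omega$ that they span. Euler's formula for the area of a spherical triangle is $\cos(\Omega/2)=z$, and direct expansion gives $\det c=(\omega_1\omega_2\omega_3\sigma)^2(1-z^2)$. This is Eq.~\eqref{eq:W}.

Now consider all real symmetric $c$ with $Q>0$ on $\Delta_S$. They form a convex open set on which $W$ is analytic. Positivity on the edges of $\Delta_S$ gives $\eta_{ab}>-1$, so $\sigma$ and $z$ are analytic there too. Along a segment starting at a positive definite matrix, Eq.~\eqref{eq:W} persists as long as $z>-1$. But $z$ cannot reach $-1$, since $\phi$ would diverge while $W$ stays finite. Hence Eq.~\eqref{eq:W} holds for all real $q$.

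For four propagators, let $e_j$ be the $j$-th vertex of the simplex. One finds ${\rm div}[(e_j-x)Q^{-3/2}]=-3(cx)_jQ^{-5/2}$. Equation~\eqref{eq:div} then gives $3\int\rd x\,(cx)_jQ^{-5/2}=W^{(j)}$, where $W^{(j)}$ is the function~\eqref{eq:W} of the sector $S\setminus\{j\}$. Multiplying by $c^{-1}$ and using $\sum_ax_a=1$, we arrive at
\begin{align}\label{eq:onefold}
\widehat C_0=-\frac1{32\pi^2}\int\rd q\,e^{iq\ell}\,W(q)\ ,\qquad
\widehat D_0=\frac1{64\pi^2}\int\rd q\,e^{iq\ell}\sum_{a,j=1}^4\big[c(q)^{-1}\big]_{aj}\,W^{(j)}(q)\ .
\end{align}

The polynomial $\det c(q)$ has degree at most two, and it is non-zero for every box that survives the reduction. In a regular sector its $q^2$ coefficient is $\det(Z/2)$. In case (c) of Section~\ref{sec:sing} one has $(Av)_j=\gamma/2$ for all $j$. A vector in the kernel of $A$ would then be tangent, hence a null direction, hence a multiple of $v$. So $A$ is invertible, and the coefficient of $q$ is $-4\beta\det A/(\gamma\ell)\neq0$. By Eq.~\eqref{eq:qrep}, real zeros of $\det c$ are removable singularities of the integrand.

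The oscillating tails of Eq.~\eqref{eq:onefold} can be made to decay exponentially. Let
\begin{align}
q_*=\max_j|\xi_j|+\big(2\max_{a,b}|A_{ab}|\big)^{1/2}\ .
\end{align}
For $|{\rm Re}\,q|\geq q_*$, $Q$ avoids the half-line $(-\infty,0]$. The inner integral of Eq.~\eqref{eq:qrep} is therefore holomorphic there, and it is $O(|q|^{-3})$. In the same region the ratios $\varepsilon_{ab}=A_{ab}/[(q+\xi_a)(q+\xi_b)]$ obey $|\varepsilon_{ab}|\leq\frac12$, and
\begin{align}
\eta_{ab}=\frac{1+\varepsilon_{ab}}{\sqrt{1+\varepsilon_{aa}}\sqrt{1+\varepsilon_{bb}}}\ .
\end{align}
Thus $|\arg\eta_{ab}|\leq\pi/3$ and $|\arg z|\leq5\pi/6$, so Eq.~\eqref{eq:W} remains valid with principal branches. The contour in Eq.~\eqref{eq:onefold} may therefore be taken as
\begin{align}
-q_*+i\infty\ \longrightarrow\ -q_*\ \longrightarrow\ q_*\ \longrightarrow\ q_*+i\infty\ .
\end{align}
On this contour $L\partial_L$ simply inserts a factor $iq\ell$. The kernel multiplying $e^{iq\ell}$ depends only on the direction of $\bn$, so one kernel serves both masters and all positive multiples of a winding vector.

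\section{Reduction after the sum over winding vectors}
\label{sec:sum}

The coefficients in Eq.~\eqref{eq:main} depend on $\bn$. We now determine what can be achieved with coefficients that can be taken outside the sum. The box is periodic, $\bp_j\in(2\pi/L)\mathbb{Z}^3$, and the coefficients again lie in $\mathbb{F}$.

\subsection{Moving frames}

A spanning set follows from the integrand reduction of Ref.~\cite{OPP}. In a regular sector put $K=k+\bP$. By Eq.~\eqref{eq:stat}, $D_j=K^2+2K\cdot(p_j-\bP)-\bM^2$, and therefore
\begin{align}\label{eq:opp}
K_\parallel=\sum_aw(v^a)D_a\ ,\qquad K_\perp^2=\bM^2-K_\parallel^2+\sum_a\bar x_aD_a\ .
\end{align}
Up to subsectors, any numerator can thus be replaced by a harmonic polynomial $Y$ of $K_\perp$. For $N_S=5$ one has $K_\perp=0$ and $\bM^2\neq0$ in $\mathbb{F}$, so the sector drops out. A sector that is not regular over $\mathbb{F}$ has a mass-independent tangent vector $v\neq0$ with $w(v)=0$ (see Appendix~\ref{app:count}). It drops out too, because $\sum_jv_jD_j=\sum_jv_j(p_j^2-m_j^2)$ is a non-zero element of $\mathbb{F}$. Only admissible sectors remain.

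Let $Y$ be harmonic and homogeneous of degree $r$. Since $K_\perp$ vanishes at $k=-\cP$, only the term $s=r$ survives in Eq.~\eqref{eq:LY}, and
\begin{align}\label{eq:Z}
\tT^S[Y(K_\perp)]=\sum_{\bn\neq0}Y(-il_\perp)\,I^S_r\ .
\end{align}
Let $G_S$ be the little group of $S$, that is, the subgroup of the full cubic group $O_h$ that fixes all $\bp_a-\bp_b$ with $a,b\in S$. Since $e^{il\cdot p_a}=1$, the function $I_r^S$ is invariant under the action of $G_S$ on $\bn$. We may therefore average $Y$ over $G_S$. This is the analogue of the known selection rules for L\"uscher's zeta functions~\cite{Luscher91,Gockeler}.

The new statement is that nothing else can be eliminated. Call $S$ moving if its three-momenta $\bp_j$ are not all equal. \emph{If the $Y_S$ are $G_S$-invariant harmonic polynomials with coefficients in $\mathbb{F}$, then}
\begin{align}\label{eq:indep}
\sum_{S\ \rm admissible}\tT^S[Y_S(K_\perp)]=0\quad\Longrightarrow\quad Y_S=0\ \text{ for every moving }S\ .
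\end{align}
The proof is given in Appendices~\ref{app:indep} and~\ref{app:lattice}. Hence, modulo the sectors at rest, the functions~\eqref{eq:Z} form a basis of the summed integrals when $Y$ runs over a basis of the invariant harmonics of each moving admissible sector. For trivial $G_S$ this gives $2r+1$ functions of degree $r$ for a bubble, one scalar and two functions of each degree $r\geq1$ for a triangle, and two functions in all for a box. A finite group acting on $\mathbb{R}^3$ has invariant harmonics of arbitrarily high degree. So no finite basis with $\bn$-independent coefficients exists as soon as two of the $\bp_j$ differ.

\subsection{Rest frame}

Equation~\eqref{eq:Z} also corrects the rest-frame decomposition in Section 3.1 and Appendix C of Ref.~\cite{LY}. There the sums $\sum_\bn n_{i_1}\cdots n_{i_{2t}}F(\bn^2)$ are taken to be isotropic. They have only cubic symmetry, and the difference appears at rank four. On the shell $\bn^2=1$ one has $\sum n_1^4=2$ and $\sum n_1^2n_2^2=0$, whereas isotropy would give $6/5$ and $2/5$. The first missing function is
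\begin{align}
\tT^S\Big[k_1^4+k_2^4+k_3^4-\tfrac35(\bk^2)^2\Big]=L^4\sum_{\bn\neq0}\Big[n_1^4+n_2^4+n_3^4-\tfrac35(\bn^2)^2\Big]I_4^S\ .
\end{align}
It does not vanish, since the first shell dominates at large $L$. The general coefficient formula of Ref.~\cite{LY} is not affected. Neither are its results for rotationally invariant numerators, such as the nucleon mass.

\section{An example of application}
\label{sec:ex}

Consider the pion loop of the vector two-point function, with a lattice momentum $\bp$ in an arbitrary direction. We take $p_1=0$, $p_2=p$ and $m_1=m_2=M_\pi$, with $0\neq p^2<4M_\pi^2$. Up to a coupling, the FVC is the sum over $\bn\neq0$ of
\begin{align}
\widehat\Pi^{\mu\nu}=\hT^{\{1,2\}}\big[(2k+p)^\mu(2k+p)^\nu\big]-2g^{\mu\nu}\widehat A_0\ .
\end{align}
The scalar integrals are
\begin{align}
\widehat A_0=-\frac{M_\pi}{4\pi^2\ell}K_1(\ell M_\pi)\ ,\qquad
\widehat B_0=\frac1{8\pi^2}\int_0^1\rd x\,e^{ix\,l\cdot p}K_0\Big(\ell\sqrt{M_\pi^2-x(1-x)p^2}\Big)\ .
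\end{align}
Here $\bar x=(\frac12,\frac12)$, $\bM^2=M_\pi^2-p^2/4$, $2k+p=2K$ and $l_\perp=l-p\,(l\cdot p)/p^2$. The two tadpoles are equal because $e^{il\cdot p}=1$, so the terms with $b_j$ cancel in Eqs.~\eqref{eq:three} and~\eqref{eq:dL}. For the same reason, $p\cdot(2k+p)=D_2-D_1$ implies $p_\mu\widehat\Pi^{\mu\nu}=0$ for each $\bn$.

With $g_\perp^{\mu\nu}=g^{\mu\nu}-p^\mu p^\nu/p^2$, Eq.~\eqref{eq:LY} now gives
\begin{align}\label{eq:Pi0}
\widehat\Pi^{\mu\nu}=(4I_1-2\widehat A_0)\,g_\perp^{\mu\nu}-4\,l_\perp^\mu l_\perp^\nu I_2\ .
\end{align}
For $l_\perp^2\neq0$, Eqs.~\eqref{eq:three} and~\eqref{eq:dL} turn this into
\begin{align}
\widehat\Pi^{\mu\nu}&=(4I_1-2\widehat A_0)\,g_\perp^{\mu\nu}
-\frac{l_\perp^\mu l_\perp^\nu}{l_\perp^2}\Big[12I_1-(4M_\pi^2-p^2)\widehat B_0-2\widehat A_0\Big]\ ,\notag\\
I_1&=\frac1{l_\perp^2}\Big(\frac i2\,l\cdot p-L\partial_L\Big)\widehat B_0\ .\label{eq:Pi}
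\end{align}
For $l_\perp^2=0$ one uses Eq.~\eqref{eq:Pi0} with $3I_1=\bM^2\widehat B_0+\frac12\widehat A_0$ and $5I_2=\bM^2I_1+L\partial_L\widehat A_0/(2\ell^2)$.

As a check, the trace of Eq.~\eqref{eq:Pi} is $(4M_\pi^2-p^2)\widehat B_0-4\widehat A_0$. This agrees with the integrand identity $(2k+p)^2=2D_1+2D_2+4M_\pi^2-p^2$. Vertices with more derivatives change the coefficients in Eq.~\eqref{eq:Pi}, but they bring in no function beyond $\widehat A_0$, $\widehat B_0$ and their $L$-derivatives.

\section{Summary and outlook}
\label{sec:out}

For each winding vector, the one-loop FVC has nearly the same structure as an infinite-volume amplitude. The scalar integrals with up to four propagators form the basis, and each is accompanied by at most one derivative in $L$. This holds in any frame, for any rank and number of legs, and for vanishing Gram determinants. For generic energies and masses the basis is minimal, and its elements require at most one integration. If the sum over windings is done first, the basis in a moving frame is necessarily infinite, and it is given by the harmonics that are invariant under the little group.

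Some questions remain open. All statements assume Eq.~\eqref{eq:domain}, so the power-law volume effects above threshold are not covered. For the summed integrals of sectors at rest we have given a spanning set, but we have not decided which relations it obeys. We have also made no numerical study. When $\det Z$ or $l_\perp^2$ is small but not zero, cancellations must be expected as in the usual PV scheme, and expansions like those of Ref.~\cite{DD} should be useful in an implementation.

\appendix

\section{Cuts of a linear relation}
\label{app:cut}

Let $T$ stand either for $\hT$ at fixed $\bn$ or for $\tT$. Suppose that
\begin{align}\label{eq:rel}
\sum_ST^S[R_S]=0
\end{align}
on an open set of energies and masses in the region~\eqref{eq:domain}. After clearing denominators, the $R_S$ are polynomials in $k$, $p_j^0$ and $m_j^2$.

By Eq.~\eqref{eq:LY}, every term is holomorphic in the energies and squared masses as long as ${\rm Re}\,\cM^2>0$ on the simplex. By first raising the masses, we can continue Eq.~\eqref{eq:rel} to imaginary energies $p_j^0=iE_j$ and then to all positive masses. With $k^0=ik_4$ one has
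\begin{align}
-D_j=m_j^2+\rho_j(k)\ ,\qquad\rho_j(k)=(k_4+E_j)^2+(\bk+\bp_j)^2\ .
\end{align}
Up to a constant, $T^S[R]$ is now the integral of $R/\prod_{j\in S}D_j$ over $\mathbb{R}^4$ with the measure
\begin{align}\label{eq:measure}
\rd\tau=e^{iL\bn\cdot\bk}\,\rd^4k\qquad\text{or}\qquad
\rd\tau=\Big[\Big(\frac{2\pi}L\Big)^3\sum_{\bk'\in(2\pi/L)\mathbb{Z}^3}\delta^3(\bk-\bk')-1\Big]\rd^4k\ .
\end{align}

Let $S$ be maximal under inclusion among the sectors with $R_S\neq0$. Keep the masses outside $S$ positive, and let $y(k)$ be $R_S$ evaluated at $m_j^2=-\rho_j(k)$ for $j\in S$. We claim that
\begin{align}\label{eq:cut}
\int\rd\tau\;y(k)\prod_{j\in S}\delta\big(m_j^2+\rho_j(k)\big)=0
\end{align}
as a measure in the real variables $m_j^2$, $j\in S$.

To see this, fix a large $\Lambda$. Choose a smooth function $\theta(k)$ of compact support that equals one wherever some $\rho_j\leq2\Lambda^2$, and split each integral with $1=\theta+(1-\theta)$. In the second part, write $e^{iL\bn\cdot\bk}=\ell^{-2t}(-\nabla^2)^te^{iL\bn\cdot\bk}$, with $\nabla^2$ the four-dimensional Laplacian, and integrate by parts. For large $t$ the integral and the sum over $\bn$ converge absolutely. This part is therefore holomorphic for $|m_j^2|<\Lambda^2$. The first part is an integral over a compact set, and it is holomorphic when no $m_j^2$ lies on $(-\infty,0]$.

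Now take the discontinuity of Eq.~\eqref{eq:rel} across the real axis in each $m_j^2$ with $j\in S$. The second parts do not contribute. Any other sector present in the relation lacks some $j\in S$, so its term is polynomial in that $m_j^2$ and does not contribute either. In the remaining term each factor $1/(m_j^2+\rho_j)$ becomes $-2\pi i\,\delta(m_j^2+\rho_j)$. Since $\Lambda$ is arbitrary, Eq.~\eqref{eq:cut} follows.

At imaginary energies the metric is negative definite. For a regular sector with $\bM^2<0$, Eq.~\eqref{eq:opp} shows that the delta functions restrict $k$ to the sphere
\begin{align}\label{eq:sphere}
K_\parallel=0\ ,\qquad K_\perp^2=\bM^2\ ,
\end{align}
which has radius $(-\bM^2)^{1/2}$ in a space of dimension $5-N_S$.

\section{Proof of Eq.~(\ref{eq:count})}
\label{app:count}

We first show that the listed integrals span. If $\det Z=0$ in $\mathbb{F}$, it vanishes at all imaginary energies. The metric is definite there, so the vectors $p_a-p_1$ are linearly dependent. All maximal minors of their component matrix then vanish identically. Hence there is a tangent vector $v\neq0$, rational in the energies, with $w(v)=0$. It has $\beta=0$, so case (c) does not occur over $\mathbb{F}$. In the same way, $l_\perp^2=0$ in $\mathbb{F}$ is equivalent to $l_\perp=0$. The reduction of Section~\ref{sec:red}, performed over $\mathbb{F}$, therefore ends on the listed integrals. They are themselves tensor integrals, since $L\partial_L\hT_0^S=\hT^S[-il\cdot k]$.

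For independence, note that Eq.~\eqref{eq:LY} gives $\hT^S[-il_\perp\cdot K]=-l_\perp^2I_1$. By Eq.~\eqref{eq:dL}, replacing $L\partial_L\hT_0^S$ with this integral is a triangular change of basis. It is thus enough to consider a relation~\eqref{eq:rel} with
\begin{align}
R_S=a_S-i\,a_S'\,l_\perp\cdot K\ ,
\end{align}
where $a_S$ and $a_S'$ are polynomials in the energies and squared masses, and $a_S'$ is absent if $l_\perp=0$.

Suppose that the relation is non-trivial. Take $S$ maximal and fix generic imaginary energies. The Jacobian of the delta functions in Eq.~\eqref{eq:cut} is non-zero and constant on the sphere~\eqref{eq:sphere}. So for all real masses with $\bM^2<0$, the average of $R_S\,e^{-il_\perp\cdot K}$ over that sphere vanishes:
\begin{align}\label{eq:Phi}
a_S\,\Phi(\zeta)+a_S'\,\zeta\Phi'(\zeta)=0\ ,\qquad\zeta=\big(l_\perp^2\bM^2\big)^{1/2}\ .
\end{align}
Here $\Phi$ is the spherical average of a plane wave,
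\begin{align}
\Phi(\zeta)=\frac{2J_1(\zeta)}\zeta\ ,\quad\frac{\sin\zeta}\zeta\ ,\quad J_0(\zeta)\ ,\quad\cos\zeta\qquad\text{for }N_S=1,2,3,4\ .
\end{align}

If $l_\perp=0$, then $\Phi=1$ and $a_S=0$. Otherwise, start from any real masses and shift $m_j^2\to m_j^2-t$ for all $j\in S$. Then $\bM^2\to\bM^2-t$, so $\zeta$ grows without bound as $t\to\infty$. It passes through infinitely many zeros of $\Phi$, all of them simple. At each one Eq.~\eqref{eq:Phi} forces $a_S'=0$. Since $a_S'$ is polynomial in $t$, it vanishes for all $t$, and then so does $a_S$. The starting masses and the generic energies were arbitrary, so $R_S=0$. This contradicts the choice of $S$.

\section{Proof of Eq.~(\ref{eq:indep})}
\label{app:indep}

Suppose that $Y_S\neq0$ for some moving sector. Every sector that contains a moving one is moving, so we may take $S$ maximal among all sectors with $Y_S\neq0$. Clear denominators and fix generic, pairwise different $E_j$. Equation~\eqref{eq:cut} holds with the second measure of Eq.~\eqref{eq:measure}. It states that the image of $y\,\rd\tau$ under the map $\rho=(\rho_j)_{j\in S}$ from $\mathbb{R}^4$ to $\mathbb{R}^{N_S}$ is zero.

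This map has full rank wherever $K_\perp\neq0$. The image of $y\,\rd^4k$ is therefore absolutely continuous. The lattice part of $\rd\tau$ lives on lines of fixed $\bk$, and such a line is mapped one-to-one onto the parabola
\begin{align}
k_4\ \longmapsto\ \big((k_4+E_j)^2+\kappa_j\big)_{j\in S}\ ,\qquad\kappa_j=(\bk+\bp_j)^2\ .
\end{align}
Since $N_S\geq2$, these curves have Lebesgue measure zero. Hence the image of the lattice part vanishes by itself.

Two parabolas with different $\kappa=(\kappa_j)$ meet in at most one point. Indeed, the difference of two coordinates fixes $k_4-k_4'$. If this is zero, the two $\kappa$ agree. If it is not, a single coordinate fixes $k_4$. It follows that each parabola carries zero measure, that is,
\begin{align}\label{eq:fibre}
\sum_{\bk\,:\ (\bk+\bp_j)^2=\kappa_j\ \forall j\in S}y(k_4,\bk)=0\qquad\text{for all }\kappa\text{ and }k_4\ .
\end{align}

Shift $\bk$ by a lattice vector so that $\bp_a=0$ for one $a\in S$. Then $K_\perp=(k+p_a)_\perp$ transforms linearly under $G_S$, and the $\rho_j$ are invariant. So $y$ is a $G_S$-invariant polynomial. If the lattice points in the sum~\eqref{eq:fibre} form a single $G_S$-orbit, then $y(k_4,\bk)=0$ at each of them. Appendix~\ref{app:lattice} shows that a polynomial in $\bk$ that vanishes at all such points is zero. Hence $y=0$ identically.

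On the sphere~\eqref{eq:sphere} one has $m_j^2=-\rho_j(k)$ for $j\in S$, so $Y_S(K_\perp)=y(k)=0$ there. A harmonic polynomial that vanishes on a sphere is zero, by the maximum principle. This holds for an open set of masses and of $E_j$. Therefore $Y_S=0$, which is a contradiction.

\section{A property of the cubic lattice}
\label{app:lattice}

Let $\bd_j\in\mathbb{Z}^3$ be vectors that are not all zero, and let $G$ be the subgroup of $O_h$ that fixes them. Call $\bk\in\mathbb{Z}^3$ simple if every $\bk'\in\mathbb{Z}^3$ with $\bk'^2=\bk^2$ and $\bk'\cdot\bd_j=\bk\cdot\bd_j$ for all $j$ belongs to the orbit $G\bk$. We prove that \emph{a polynomial that vanishes at all simple points is zero}. There are three cases.

If the $\bd_j$ span $\mathbb{R}^3$, every point is simple.

If they span a plane, let $r$ be the reflection in it. Then $\bk'$ is either $\bk$ or $r\bk$. If $r\in O_h$, every point is simple. Otherwise $r\bk_0\notin\mathbb{Z}^3$ for some $\bk_0\in\mathbb{Z}^3$. The matrix $r$ is rational, say with common denominator $M$. All points of $\bk_0+M\mathbb{Z}^3$ are then simple, which is enough.

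If they span a line, let $\bd$ be a primitive integer vector on it. Let $\mathbb{L}\cong\mathbb{Z}^3/\mathbb{Z}\bd$ be the orthogonal projection of $\mathbb{Z}^3$ onto $\bd^\perp$. With $h=\bk\cdot\bd$, the expression
\begin{align}
F=\bd^2\bk^2-h^2
\end{align}
is $\bd^2$ times the squared length of the projection of $\bk$. It is thus a positive definite integral binary form on $\mathbb{L}$. Write $F=gF_0$ with $F_0$ primitive. Since $F\equiv-h^2$ modulo $\bd^2$, and $h=1$ occurs, the integer $g$ is coprime to $\bd^2$.

We show that $\bk$ is simple whenever $F_0(\bk)$ is a prime $p$ that does not divide $2\bd^2$. A vector of $\mathbb{L}$ with $F_0=p$ is primitive. It is therefore the first vector of a basis in which
\begin{align}
F_0=pX^2+BXY+CY^2\ ,\qquad0\leq B\leq p\ .
\end{align}
The discriminant $B^2-4pC$ fixes $B^2$ modulo $4p$. As $p$ is an odd prime, this fixes $B$ and then $C$. So any two vectors with $F_0=p$ are related by an isometry of $\mathbb{L}$.

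Now let $\bk'$ have the same length and the same $h$ as $\bk$. Take an isometry $U$ of $\mathbb{L}$ that maps the projection of $\bk$ to that of $\bk'$, and extend it to $\mathbb{R}^3$ by $U\bd=\bd$. Then $U\bk=\bk'$. The map $U$ also preserves the lattice dual to $\mathbb{L}$, which is $\mathbb{Z}^3\cap\bd^\perp$. From $h^2\equiv-gp$ modulo $\bd^2$ we see that $h$ is coprime to $\bd^2$. Hence $\bk$, $\bd$ and $\mathbb{Z}^3\cap\bd^\perp$ generate $\mathbb{Z}^3$. It follows that $U$ maps $\mathbb{Z}^3$ into itself. So $U\in G$, and $\bk$ is simple.

These simple points form a set that is invariant under translation by $\bd$. If a polynomial vanishes on them, each of its coefficients in an expansion in powers of $h$ vanishes on their projections. A non-zero polynomial in two variables has $O(\varrho)$ lattice zeros in a disc of radius $\varrho$. The sum of $1/F_0$ over its non-zero lattice zeros therefore converges. On the other hand, by the theorem of Dirichlet and Weber, the primes represented by a primitive positive definite binary form have positive Dirichlet density~\cite[Theorem 9.12]{Cox}. The sum of their reciprocals diverges. So all the coefficients vanish, and the proof is complete.

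\end{document}
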